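\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{britton}{Britton's Lemma}
\newtheorem*{collins}{Collins' Lemma}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}

\title{Conjugacy in the hydra groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson, Riley and Sale showed that the free-by-cyclic groups $H_m$ known as
hydra groups have linear conjugator length, and that their conjugacy and
conjugacy search problems can be solved in polynomial time. We prove both
theorems by one short induction, quoting only the lemmas of Britton and Collins
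on HNN extensions.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20F65, 20F10, 20E06

\noindent\emph{Key words and phrases:} hydra groups, HNN extensions, conjugacy
problem, conjugator length
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ and $v$ be words on a finite generating set of a group $G$. A
\emph{conjugator} for the pair $(u,v)$ is a word $w$ with $uw=wv$ in $G$, and
$u\sim v$ means that one exists. Deciding whether $u\sim v$ is the
\emph{conjugacy problem}, and producing a conjugator when there is one is the
\emph{conjugacy search problem}. Write $|u|$ for the number of letters in $u$.
The \emph{conjugator length function} $\CL(n)$ is the maximum, over conjugate
pairs with $|u|+|v|\le n$, of the length of a shortest conjugator. We write
$f\simeq g$ when each of two functions bounds the other after affine changes of
argument and value. Up to $\simeq$, the choice of generators does not affect
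$\CL$. See \cite{BRSsurvey} for a survey.

For $m\ge1$, let $F$ be the free group on $a_1,\dots,a_m$, put $a_0=1$, and let
$\varphi$ be the automorphism $a_i\mapsto a_ia_{i-1}$ of $F$. The \emph{hydra
groups} \cite{DR} are
\[
H_m \ = \ F\rtimes_\varphi\Z \ = \
\gen{\,a_1,\dots,a_m,s \mid s^{-1}a_is=a_ia_{i-1}\ \ (1\le i\le m)\,}.
\]
We give a new proof of the following results of Bridson, Riley and Sale
\cite[Theorems 1 and 2, Remark 10.1]{BRS}.

\begin{theorem}\label{thm:length}
If $m\ge2$, then $H_m$ has conjugator length function $\CL(n)\simeq n$.
\end{theorem}

\begin{theorem}\label{thm:time}
If $m\ge2$, then there is a polynomial-time algorithm that decides whether given
words $u$ and $v$ are conjugate in $H_m$ and, if they are, outputs a conjugator
of length at most a constant times $|u|+|v|$.
\end{theorem}

The proof in \cite{BRS} takes place in $F$. It turns conjugacy into three twisted
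conjugacy problems, and solves them through a detailed study of growth,
distortion and common prefixes under iteration of $\varphi$. Section 11 of that
paper sketches a second solution to the conjugacy problem: view $H_m$ as an
iterated HNN extension, cyclically reduce the input, and apply Collins' Lemma.
This leaves one unknown exponent, which is bounded there using the growth
estimates for $\varphi$. The authors note that their sketch does not give
Theorem~\ref{thm:length}. They announce a sequel that will, which we have not
seen.

More recently, Gillis \cite[Theorem 1]{Gillis} proved that conjugator length is
linear in every iterated HNN extension of a finitely generated free group along
infinite cyclic subgroups that are undistorted in the resulting group. This class
includes $H_m$, so his theorem contains Theorem~\ref{thm:length}. It is proved
using annular diagrams and corridors, and makes no assertion about running time.

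We take our outline from the sketch in \cite{BRS}. Our contribution is a direct
bound on the unknown exponent, from which both theorems follow. Collins' Lemma
gives an equation $uc^q=c^qv$, where $c$ generates an associated subgroup. With
the right generators, $c$ is itself the stable letter of $H_{m-1}$. Comparing
just the first syllables of $u$ and $v$ gives an equation in $H_{m-1}$, and
counting the letters $c^{\pm1}$ in that equation shows that $|q|\le|u|+|v|$.
(There is one exception, when $m=2$, and then we can take $q=0$.) No growth
estimates or diagrams are needed.

Section~\ref{sec:prelim} sets up the HNN structure, Section~\ref{sec:conj} bounds
the exponent, and Section~\ref{sec:alg} carries out the induction.

\section{Preliminaries: generators, pinches, and cyclic reduction}
\label{sec:prelim}

\subsection{A change of generators}

For $0\le i\le m$ put $c_i=s^{1-i}a_i^{-1}s^i$. Then $c_0=s$ and
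$a_i=c_0^{\,i}c_i^{-1}c_0^{1-i}$. The relation $s^{-1}a_is=a_ia_{i-1}$ can be
written $a_i^{-1}sa_i=sa_{i-1}^{-1}$. Multiplying by $s^{1-i}$ on the left and by
$s^{i-1}$ on the right turns it into $c_ic_0c_i^{-1}=c_{i-1}$. Hence
\[
H_m \ = \ \gen{\,c_0,\dots,c_m \mid c_ic_0c_i^{-1}=c_{i-1}\ \ (1\le i\le m)\,}.
\]
Up to inverting the generators, this presentation appears in
\cite[Section 1.2]{DR}. Unless we say otherwise, words are on
$c_0^{\pm1},\dots,c_m^{\pm1}$. Put $H_0=\gen{c_0}\cong\Z$, and note that
$H_1\cong\Z^2$.

Sending every $c_i$ to $1$ defines a homomorphism $\chi\colon H_m\to\Z$, and
$|\chi(g)|\le|g|$ for every word $g$. In particular the $c_i$ have infinite
order. So, writing
\[
t=c_m \qquad\text{and}\qquad c=c_{m-1},
\]
we see that $H_m$ is the HNN extension of $H_{m-1}$ with stable letter $t$ and
relation $tc_0t^{-1}=c$. The exponent sum in $t$ is a homomorphism $H_m\to\Z$
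that kills $c_0$. Likewise, if $m\ge2$, the exponent sum in $c$ is a homomorphism
$H_{m-1}\to\Z$ that kills $c_0$, so
\begin{equation}\label{eq:disjoint}
\gen{c_0}\cap\gen{c}=\{1\} \qquad\text{when } m\ge2.
\end{equation}

\subsection{Pinches}

We call $t$ and $t^{-1}$ the \emph{$t$-letters}. A \emph{pinch} is a word
\[
tgt^{-1}\ \text{ with } g\in\gen{c_0}, \qquad\text{or}\qquad
t^{-1}gt\ \text{ with } g\in\gen{c},
\]
where $g$ is a word without $t$-letters. In either case $g$ represents the
$\chi(g)$-th power of the generator in question. To \emph{remove} the pinch is to
replace it by $c^{\chi(g)}$ or $c_0^{\chi(g)}$, respectively. This preserves the
group element and deletes two $t$-letters. It also shortens the word, because
$|\chi(g)|\le|g|$.

A word is \emph{reduced} if no subword is a pinch, and \emph{cyclically reduced}
if all its cyclic permutations are reduced. We use two classical facts, stated
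here for the extension at hand; see \cite[Section IV.2]{LS}, where the second is
Theorem 2.5.

\begin{britton}[\cite{Britton}]
Reduced words that represent the same element of $H_m$ have the same number of
$t$-letters. In particular, a word that represents $1$ and contains a $t$-letter
contains a pinch.
\end{britton}

\begin{collins}[\cite{Collins}]
Let $u$ and $v$ be cyclically reduced words that are conjugate in $H_m$, and
suppose that $u$ ends with $t^{-1}$. Then there are an integer $q$ and a cyclic
permutation $v'$ of $v$, also ending with $t^{-1}$, such that $uc^q=c^qv'$ in
$H_m$.
\end{collins}

\subsection{Cyclic reduction}

\begin{lemma}\label{lem:cyclic}
For every word $u$ there are a cyclically reduced word $u'$ and a word $x$ such
that $ux=xu'$ in $H_m$ and $|u'|,|x|\le|u|$.
\end{lemma}

\begin{proof}
After removing pinches, we may assume that $u$ is reduced. If it is not
cyclically reduced, then it has the form $gt^{\epsilon}yt^{-\epsilon}h$, where
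$t^{-\epsilon}hgt^{\epsilon}$ is a pinch. Conjugate by the prefix $gt^\epsilon$
and remove this pinch. The result is a shorter reduced word $yz$, where $z$ has
no $t$-letters. Repeat until the word is cyclically reduced. The next conjugating
prefix ends with a $t$-letter, so it is a prefix of $y$, and similarly at each
later stage. Hence the product $x$ of all the conjugating words is a prefix of
$u$.
\end{proof}

\section{Conjugacy between cyclically reduced words}\label{sec:conj}

The next lemma says that little of a power of the stable letter can cancel. Part
(b) rests on \eqref{eq:disjoint}, which is an instance of the well-known
acylindricity of such splittings of free-by-cyclic groups (see \cite{DHKT} for
references).

\begin{lemma}\label{lem:count}
Let $g$ and $h$ be words and let $q,r\in\Z$. Suppose that in $H_m$ either
\begin{enumerate}
\item[(a)] $h=t^{-q}gc_0^{\,r}$, where $m\ge1$; or
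\item[(b)] $h=t^{-q}gt^r$, where $m\ge2$ and $g\notin\gen{t}$.
\end{enumerate}
Then $|q|\le|g|+|h|+1$.
\end{lemma}

\begin{proof}
For (a), compare exponent sums in $t$.

For (b), remove pinches from $t^{-q}gt^r$ until it is reduced. At each stage the
word has the form $t^ig't^j$, where $t^i$ and $t^j$ are what remains of $t^{-q}$
and $t^r$. Every $t$-letter of $g'$ comes from $g$, and $g'\ne1$ in $H_m$ because
$g\notin\gen{t}$.

A pinch with one $t$-letter in $t^i$ has its other $t$-letter in $g'$ or in
$t^j$. The first possibility occurs at most $|g|$ times. The second occurs at
most once. Indeed, such a pinch is $t^\epsilon g't^{-\epsilon}$ with $g'$ in one
of $\gen{c_0}$ and $\gen{c}$. Removing it leaves a non-trivial element of the
other subgroup in the middle, and then the word is reduced by
\eqref{eq:disjoint}.

So the final word has at least $|q|-|g|-1$ $t$-letters. By Britton's Lemma, so
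does any reduced word obtained from $h$ by removing pinches, and hence so does
$h$.
\end{proof}

\begin{prop}\label{prop:conj}
Let $m\ge2$, and let $u$ and $v$ be cyclically reduced words with $u\sim v$ in
$H_m$.
\begin{enumerate}
\item[(i)] If $u$ or $v$ contains a $t$-letter, then $u'c^q=c^qv'$ in $H_m$ for
some cyclic permutations $u'$ of $u$ and $v'$ of $v$, and some integer $q$ with
$|q|\le|u|+|v|$.
\item[(ii)] If neither does, put $p=\chi(u)=\chi(v)$. Then, in $H_{m-1}$, either
$u\sim v$, or one of $u,v$ is conjugate to $c_0^{\,p}$ and the other to $c^p$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The statement is unaffected by exchanging $u$ and $v$, by inverting both, or
by permuting $u$ cyclically. So assume that $u$ contains a $t$-letter, and read
the signs of its $t$-letters cyclically. If two successive signs agree (as they
do when there is only one $t$-letter), invert if necessary to make them negative,
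and permute $u$ so that it ends with the first of these two letters. Otherwise
the signs alternate, and we permute $u$ so that it ends with any $t^{-1}$. In
both cases $u$ ends with $t^{-1}$ and begins $gt^\epsilon$, where $g$ has no
$t$-letters, and $\epsilon=1$ only if the signs alternate.

Collins' Lemma gives $uc^q=c^qv'$ for some $q$ and some cyclic permutation $v'$
of $v$. Say $v'$ begins $ht^\delta$, where $h$ has no $t$-letters and
$\delta=\pm1$. By Britton's Lemma the word $u^{-1}c^qv'c^{-q}$ contains a pinch.
As $u$ and $v'$ are reduced, this pinch must be
$t^{-\epsilon}(g^{-1}c^qh)t^\delta$. So for some $r\in\Z$ we have, in $H_{m-1}$,
\[
h=c^{-q}gc_0^{\,r}\ \ \text{ if }\epsilon=-1, \qquad\qquad
h=c^{-q}gc^r\ \ \text{ if }\epsilon=1.
\]
If $\epsilon=1$, then also $g\notin\gen{c}$, because $t^{-1}gt$ is a subword of a
cyclic permutation of $u$ and so is not a pinch.

Now apply Lemma~\ref{lem:count} to $H_{m-1}$, whose stable letter is $c$. Part
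(a) applies if $\epsilon=-1$, and part (b) applies if $\epsilon=1$ and $m\ge3$.
Either way,
\[
|q|\ \le\ |g|+|h|+1\ \le\ |u|+|v|.
\]

There remains the case $\epsilon=1$ and $m=2$. Here the signs alternate, so $u$
is a product of elements of $H_1$ and of $tH_1t^{-1}$. Both these groups are
abelian, and both contain $c=tc_0t^{-1}$. So $u$ commutes with $c$. Thus $u=v'$
in $H_2$, and we may replace $q$ by $0$.

\smallskip
(ii) Suppose that $u\not\sim v$ in $H_{m-1}$, and let $w$ be a reduced word with
$uw=wv$ in $H_m$. Then $w$ contains a $t$-letter, so it begins $gt^\epsilon$,
where $g$ has no $t$-letters. By Britton's Lemma the word $w^{-1}uwv^{-1}$
contains a pinch, which must be $t^{-\epsilon}(g^{-1}ug)t^\epsilon$. So $u$ is
conjugate in $H_{m-1}$ to $c_0^{\,p}$ or to $c^p$. By symmetry, so is $v$. Since
$u\not\sim v$ in $H_{m-1}$, they are not conjugate to the same one.
\end{proof}

\section{The algorithm: proofs of Theorems~\ref{thm:length} and \ref{thm:time}}
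\label{sec:alg}

\begin{prop}\label{prop:alg}
For each $m\ge1$ there is a polynomial-time algorithm that, given words $u$ and
$v$ on $c_0^{\pm1},\dots,c_m^{\pm1}$, decides whether $u\sim v$ in $H_m$ and, if
so, outputs a conjugator of length at most $3^m(|u|+|v|)$.
\end{prop}

\begin{proof}
We induct on $m$. In $H_1\cong\Z^2$, compare exponent sums and output the empty
word if they agree. Now let $m\ge2$. Put $n=|u|+|v|$, which we may assume is
positive.

The algorithm for $H_{m-1}$ solves the word problem in that group, since only the
identity is conjugate to the identity. So we can recognise pinches in polynomial
time, by testing whether $g=c_0^{\chi(g)}$ or $g=c^{\chi(g)}$ in $H_{m-1}$.
Removing a pinch shortens a word, so we can also reduce words in polynomial time.
This solves the word problem in $H_m$ in polynomial time: a reduced word
represents $1$ exactly when it has no $t$-letters and represents $1$ in
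$H_{m-1}$.

\step{1} Replace $u$ and $v$ by cyclically reduced words, following the proof of
Lemma~\ref{lem:cyclic}. This takes $O(n^2)$ pinch tests, and afterwards
$|u|+|v|\le n$. A conjugator for the new pair yields one for the original pair
that is longer by at most $n$.

\step{2} Suppose that $u$ or $v$ contains a $t$-letter. Test all words
$xc^qy^{-1}$, where $x$ is a prefix of $u$, $y$ is a prefix of $v$, and
$|q|\le n$. There are $O(n^3)$ of these, each of length at most $2n$. The cyclic
permutations of $u$ and $v$ represent the elements $x^{-1}ux$ and $y^{-1}vy$. So,
by Proposition~\ref{prop:conj}(i), one of the tested words is a conjugator if
$u\sim v$. Output one if it is found, and otherwise answer no.

\step{3} Suppose that neither word contains a $t$-letter. If
$\chi(u)\ne\chi(v)$, answer no. Otherwise let $p$ be the common value, and run
the algorithm for $H_{m-1}$ on the five pairs
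\[
(u,v), \qquad (u,c^p),\ (c_0^{\,p},v), \qquad (u,c_0^{\,p}),\ (c^p,v).
\]
Each pair has total length at most $n$, because $|p|\le\min\{|u|,|v|\}$. If the
first pair yields a conjugator, output it. If the second and third yield
conjugators $w_1$ and $w_2$, output $w_1tw_2$, which is a conjugator because
$c^pt=tc_0^{\,p}$. If the fourth and fifth yield $w_1$ and $w_2$, output
$w_1t^{-1}w_2$. In all other cases answer no, which is correct by
Proposition~\ref{prop:conj}(ii).

\medskip
Each step runs in polynomial time. The conjugator obtained for the original pair
has length at most $n+\max\{2n,\ 2\cdot3^{m-1}n+1\}\le3^mn$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:length} and \ref{thm:time}]
Rewriting a word from either of our generating sets to the other multiplies its
length by at most $2m$. So Proposition~\ref{prop:alg} gives
Theorem~\ref{thm:time} and the upper bound in Theorem~\ref{thm:length}.

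For the lower bound, use the generators $a_1,\dots,a_m,s$ and consider the pair
$(a_m,\ s^{-n}a_ms^n)$. Write a conjugator as $fs^r$ with $f\in F$. Then
$\varphi^r(f^{-1}a_mf)=\varphi^n(a_m)$ in $F$. The exponent sums of $a_{m-1}$ on
the two sides are $r$ and $n$, so $r=n$. Thus every conjugator has exponent sum
$n$ in $s$, and $\CL(2n+2)\ge n$.
\end{proof}

\begin{remark}
The groups $H_m$ are automatic \cite{DR}, so their word problems can be solved in
quadratic time \cite[Theorem 2.3.10]{Epstein}. If those solutions are used for
the tests in Steps 1 and 2, the algorithm runs in time $O(n^5)$. Only the implied
constant then depends on $m$.
\end{remark}

\end{document}
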